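\documentclass[a4paper, 10pt, reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\interior}{int}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1:}}

\begin{document}

\title[A one-scale proof for inertial (self-)collisions]{A one-scale existence proof for inertial (self-)collisions\\ of viscoelastic solids with Lipschitz boundaries}
\author{Claude}
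\date{Autonomous unpublished manuscript}

\begin{abstract}
\v{C}e\v{s}\'ik, Gravina and Kampschulte proved that the equations of a viscoelastic solid with inertia and Lipschitz boundary have weak solutions past (self-)collisions, with a measure as contact force. We give a shorter proof of their theorem, with one time scale and one passage to the limit. In each time step the position is updated by a minimizing movement, and the velocity is read off from a single, well-chosen point of De Giorgi's variational interpolant. This gives an exact discrete energy inequality without any convexity of the energy or of the constraint. The contact force is never approximated. It is obtained at the end from one separation argument in space-time.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a viscoelastic solid which moves inside a container $\Omega$ and may hit the walls or itself. Its deformation $\eta(t)\colon Q\to\Omega$ obeys
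\begin{equation}\label{eq:main}
\rho\,\partial_{tt}\eta+DE(\eta)+D_2R(\eta,\partial_t\eta)=f+\sigma .
\end{equation}
Here $\rho>0$ is the density, $E$ the stored energy, $R$ the dissipation potential and $f$ a load. The contact force $\sigma$ is unknown. It is the reaction to the requirement that $\eta(t)$ be injective and take values in $\Omega$.

Static self-contact of second-gradient materials was analyzed by Palmer and Healey \cite{PH} and, for Lipschitz bodies, by Palmer \cite{Pal}; see also \cite{Sch}. Kr\"omer and Roub\'i\v{c}ek \cite{KR} treated the quasistatic evolution. With inertia, weak solutions for all times were constructed by \v{C}e\v{s}\'ik, Gravina and Kampschulte, first for $C^{1,\alpha}$ boundaries \cite{CGKsmooth} and then for Lipschitz boundaries \cite{CGK}. The last of these results is our subject.

Its proof rests on the two-scale method of Bene\v{s}ov\'a, Kampschulte and Schwarzacher \cite{BKS}, which remains in use in more recent work such as \cite{ABFS,BKK,CKS}. The acceleration is replaced by a difference quotient of step $h$. The resulting quasistatic problems are solved by minimizing movements of step $\tau\to0$, and only then is $h$ sent to zero. Contact forces are constructed on the discrete level, and have to be estimated and carried through both limits. The obstacle to taking $h=\tau$ is that comparing a minimizer with the previous state does not give an energy estimate that can be iterated. \v{C}e\v{s}\'ik and Schwarzacher \cite{CS} showed that one scale suffices up to the first collision if $E$ satisfies a quantitative non-convexity estimate. No such estimate is assumed in \cite{CGK}. Moreover, at a contact one cannot in general test with the last increment.

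Our aim is to prove the theorem of \cite{CGK} with one scale, under the original assumptions. Two changes make this possible.

The first is to let the discrete velocity differ from the difference quotient of the positions. We take it from a second minimizer of the same incremental problem, with a shorter step selected by a mean value argument (Lemma~\ref{lem:step}). The energy inequality and the momentum balance then both hold on the discrete level. The quasistatic theory, the time-delayed equation and the second limit are no longer needed.

The second is to pass to the limit in the variational inequality alone, and to produce the force afterwards as a Lagrange multiplier on the compact set of touching pairs of points. This removes all estimates and compactness theorems for approximate contact forces. It also makes the action-reaction principle automatic.

Several ingredients are borrowed. The family of minimization problems in Lemma~\ref{lem:step} is De Giorgi's variational interpolation \cite[Chapter 3]{AGS} (see also \cite{MR}), and \cite[Section 6.1]{CGK} already uses it for the energy inequality of the time-delayed problem. Selecting one good parameter from a monotone value function is in the spirit of Struwe's monotonicity trick \cite{Str}. The admissibility of interior directions and the use of a separation theorem go back, in the static case, to \cite{PH,Pal}. The test functions in the Minty argument and in the exclusion of concentrations are adapted from \cite{CGKsmooth,CGK}. What we have not found in the literature is the resulting one-scale scheme. Apart from standard analysis, the only result quoted without proof is the textbook Proposition~\ref{prop:RW}.

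Section~\ref{sec:ass} contains the assumptions and the theorem. Sections~\ref{sec:cones} and~\ref{sec:adm} provide the geometry. The scheme is set up in Section~\ref{sec:scheme}, and the proof is completed in Section~\ref{sec:proof}.

\section{Assumptions and main result}\label{sec:ass}

\subsection{Viscoelastic solids}

Let $Q\subset\RR^n$ be a bounded open set with Lipschitz boundary, not necessarily connected, let $\Omega\subset\RR^n$ be open, and let $p>n$. We write $V\coloneqq W^{2,p}(Q;\RR^n)$, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the scalar product of $L^2\coloneqq L^2(Q;\RR^n)$. By means of a fixed extension operator we regard the elements of $V$ as $C^1$ maps on $\RR^n$. Weak convergence in $V$ then implies convergence in $C^1_{\rm loc}(\RR^n)$.

The solid is clamped on a possibly empty set $\Gamma\subset\partial Q$, and $V_\Gamma$ consists of the elements of $V$ that vanish there. Replacing $\Gamma$ by its closure does not change $V_\Gamma$, so we take $\Gamma$ closed. The initial deformation $\eta_0\in V$ is assumed to satisfy
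\begin{equation}\label{eq:Gamma}
\eta_0|_\Gamma\text{ is injective},\qquad \eta_0(\Gamma)\cap\partial\Omega=\emptyset
\end{equation}
(see Remark~\ref{rmk:conv}). The admissible deformations are given by the Ciarlet--Ne\v{c}as condition \cite{CN}:
\[
\E\coloneqq\Big\{\eta\in\eta_0+V_\Gamma:\ \eta(Q)\subset\Omega,\ \det\nabla\eta>0,\ \mathcal L^n(\eta(Q))=\int_Q\det\nabla\eta\,dx\Big\}.
\]
We say that $\eta_k\to\eta$ \emph{away from $\Gamma$} if $\eta_k\to\eta$ in $W^{2,p}(Q')$ for every $Q'\subset Q$ at positive distance from $\Gamma$. Let $\Psi$ be the set of smooth functions $\psi\colon\overline Q\to[0,1]$ that vanish on $\Gamma$. The energy $E\colon V\to(-\infty,\infty]$ is subject to the following conditions.
\begin{enumerate}[label=(E.\arabic*), ref=E.\arabic*]
\item\label{E1} $E$ is bounded below, and $E(\eta)<\infty$ if $\inf_Q\det\nabla\eta>0$.
\item\label{E2} On each sublevel set of $E$, $\det\nabla\eta$ is bounded below by a positive constant.
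\item\label{E3} On each sublevel set of $E$, $\|\nabla^2\eta\|_{L^p}$ is bounded.
\item\label{E4} $E$ is weakly sequentially lower semicontinuous and strongly continuous.
\item\label{E5} Where it is finite, $E$ has a G\^ateaux derivative $DE(\eta)\in V^*$, which is bounded on sublevel sets. If $\eta_k\to\eta$ away from $\Gamma$, then $DE(\eta_k)\langle\varphi\rangle\to DE(\eta)\langle\varphi\rangle$ for all $\varphi\in V_\Gamma$.
\item\label{E6} If $\eta_k\wto\eta$ in $V$, then $G_k^\psi\coloneqq(DE(\eta_k)-DE(\eta))\langle\psi(\eta_k-\eta)\rangle$ satisfies $\liminf_k G_k^\psi\ge0$ for all $\psi\in\Psi$. If moreover $G^\psi_k\to0$ for all $\psi\in\Psi$, then $\eta_k\to\eta$ away from $\Gamma$.
\end{enumerate}
We apply \eqref{E5} and \eqref{E6} only to weakly convergent sequences of bounded energy. For the dissipation potential $R\colon V\times W^{1,2}(Q;\RR^n)\to[0,\infty)$ the conditions are these.
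\begin{enumerate}[label=(R.\arabic*), ref=R.\arabic*]
\item\label{R1} $R(\eta,\cdot)$ is weakly sequentially lower semicontinuous.
\item\label{R2} $R(\eta,\cdot)$ is convex, and $R(\eta,\lambda b)=\lambda^2R(\eta,b)$ for $\lambda\in\RR$.
\item\label{R3} For each $\varepsilon_0>0$ there is $K_R>0$ such that $K_R\|b\|^2_{W^{1,2}}\le\|b\|^2+R(\eta,b)$ for all $b$ and all $\eta\in\E$ with $\det\nabla\eta\ge\varepsilon_0$.
\item\label{R4} $R(\eta,\cdot)$ has a G\^ateaux derivative $D_2R(\eta,b)\in(W^{1,2})^*$, which is bounded on bounded sets. If $\eta_k\wto\eta$ in $V$ and $b_k\wto b$ in $W^{1,2}$, then $D_2R(\eta_k,b_k)\wto D_2R(\eta,b)$.
\end{enumerate}
By homogeneity, for $\eta$ in a bounded subset of $V$,
\begin{equation}\label{eq:R}
D_2R(\eta,\lambda b)=\lambda D_2R(\eta,b),\qquad D_2R(\eta,b)\langle b\rangle=2R(\eta,b),\qquad\|D_2R(\eta,b)\|_{(W^{1,2})^*}\le C\|b\|_{W^{1,2}}.
\end{equation}

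\subsection{Statement of the main result}

The notion of solution is that of \cite{CGK}. It involves the cone $T^0_\eta(\E)$ of reduced admissible directions and the concept of a contact force, which are recalled in Definitions~\ref{def:contact} and~\ref{def:force}.

\begin{definition}\label{def:sol}
Let $\eta\in L^\infty((0,T);\E)\cap W^{1,2}((0,T);W^{1,2}(Q;\RR^n))$ satisfy $E(\eta)\in L^\infty((0,T))$ and $\eta(0)=\eta_0$. For test functions $\varphi\in C([0,T];V_\Gamma)\cap C^1_c([0,T);L^2)$ put
\[
L(\varphi)\coloneqq\int_0^TDE(\eta)\langle\varphi\rangle+D_2R(\eta,\partial_t\eta)\langle\varphi\rangle-\rho\langle\partial_t\eta,\partial_t\varphi\rangle-\langle f,\varphi\rangle\,dt-\rho\langle\eta^*,\varphi(0)\rangle .
\]
Then $\eta$ is a \emph{weak solution} of \eqref{eq:main} with initial velocity $\eta^*$ if $L(\varphi)\ge0$ whenever $\varphi(t)\in T^0_{\eta(t)}(\E)$ for all $t$. It is a \emph{weak solution with contact force $\sigma$} if, in addition, $\sigma$ is a contact force for $\eta$ which satisfies the action-reaction principle, and $L(\varphi)=\int_{[0,T]\times\partial Q}\varphi\cdot d\sigma$ for all test functions.
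\end{definition}

\begin{thm}[{\cite[Theorem 2.2]{CGK}}]\label{thm:main}
Assume \eqref{eq:Gamma}, \eqref{E1}--\eqref{E6} and \eqref{R1}--\eqref{R4}. Let $T>0$, let $\eta_0\in\E$ have finite energy, and let $\eta^*\in L^2$ and $f\in L^2((0,T);L^2)$. Then \eqref{eq:main} has a weak solution $\eta$ with a contact force $\sigma$. The force has no concentrations in time, that is, $|\sigma|(\{t\}\times\partial Q)=0$ for all $t\in[0,T]$. The velocity has a representative which is weakly continuous in $L^2$, and for all $t\in[0,T]$
\begin{equation}\label{eq:EI}
E(\eta(t))+\frac\rho2\|\partial_t\eta(t)\|^2+\int_0^t2R(\eta,\partial_t\eta)\,ds\le E(\eta_0)+\frac\rho2\|\eta^*\|^2+\int_0^t\langle f,\partial_t\eta\rangle\,ds .
\end{equation}
\end{thm}

In \cite{CGK} the set $\Omega$ is Lipschitz and \eqref{eq:EI} is stated for almost every $t$. The proof below needs neither restriction.

\begin{rmk}\label{rmk:conv}
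We have made explicit two conventions that are tacit in \cite{CGK}. Both are necessary. First, a weak solution is weakly continuous in $V$, so its existence forces $E(\eta_0)<\infty$ by \eqref{E4}.

Second, \eqref{eq:Gamma} must hold on the closure of the clamped set, which is how it enters the force estimate in \cite[Section 6.2]{CGK}. Otherwise the theorem fails. Take $Q=(0,1)^2$, $\Omega=\RR\times(0,\infty)$, $\eta_0=\mathrm{id}$, the non-closed set $\Gamma=\{0\}\times(0,1)$, and
\[
\ell(\varphi)\coloneqq\int_0^1s^{-3/2}\big(\varphi_2(s,0)-\varphi_2(0,0)\big)\,ds,\qquad|\ell(\varphi)|\le2\|\nabla\varphi\|_{L^\infty}.
\]
Let $\tilde E$ satisfy \eqref{E1}--\eqref{E6}, be minimal at $\mathrm{id}$ and grow superlinearly in $\|\nabla\eta\|_{L^\infty}$, as the usual stress-free second-gradient energies do. Then $E=\tilde E+\ell$ satisfies \eqref{E1}--\eqref{E6}. It is minimal over $\E$ at $\mathrm{id}$, because $\ell\ge0=\ell(\mathrm{id})$ on $\E$. For $f=0$ and $\eta^*=0$, \eqref{eq:EI} forces $\eta\equiv\mathrm{id}$. The equation then gives $d\sigma=(0,s^{-3/2})\,ds\,dt$ on the bottom edge, and this measure is not finite.
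\end{rmk}

\section{Tangent and normal cones}\label{sec:cones}

Throughout the next two sections we fix $c>0$ and work in
\[
\E_c\coloneqq\{\eta\in\E:\ E(\eta)\le c,\ \|\eta\|\le c\}.
\]
By \eqref{E2}, each $\eta\in\E_c$ is a $C^1$ diffeomorphism near every point of $\overline Q$.

\begin{definition}[Cones]
For $S\subset\RR^n$ and $x\in\overline S$, the \emph{tangent cone} $T_S(x)$ consists of all limits of quotients $(x_j-x)/s_j$ with $x_j\in\overline S$ and $s_j\to0^+$. The \emph{regular tangent cone} is $\widehat T_S(x)\coloneqq\liminf_{\overline S\ni y\to x}T_S(y)$. For $\eta\in\E_c$, $x\in\overline Q$ and small $r>0$ we set
\[
\widehat T_\eta(x)\coloneqq\widehat T_{\eta(Q\cap B_r(x))}(\eta(x)),\qquad\overline N_\eta(x)\coloneqq\{\nu:\nu\cdot a\le0\text{ for all }a\in\widehat T_\eta(x)\}.
\]
We abbreviate $H_Q(x)\coloneqq\interior\widehat T_Q(x)$ and $H_\eta(x)\coloneqq\interior\widehat T_\eta(x)$.
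\end{definition}

A $C^1$ diffeomorphism transforms tangent cones by its derivative, and this derivative is continuous. Hence
\begin{equation}\label{eq:transform}
H_\eta(x)=\nabla\eta(x)H_Q(x).
\end{equation}

\begin{prop}[{\cite[Theorems 6.26 and 6.36]{RW}}]\label{prop:RW}
For $x\in\overline Q$, the cone $\widehat T_Q(x)$ is closed and convex. A vector $e$ belongs to $H_Q(x)$ if and only if there is $\delta>0$ such that
\[
x'+sB_\delta(e)\subset\overline Q\qquad\text{for all }x'\in\overline Q\cap B_\delta(x)\text{ and }0<s<\delta .
\]
\end{prop}

\begin{lem}\label{lem:H}
Let $\eta\in\E_c$ and $x\in\overline Q$. Then $H_\eta(x)$ is a nonempty open convex cone with closure $\widehat T_\eta(x)$. If $\overline Q\ni x_j\to x$ and $a_j\to a\in H_\eta(x)$, the following hold.
\begin{itemize}
\item[$(i)$] If $\eta_j\wto\eta$ with $\eta_j\in\E_c$, then $a_j\in H_{\eta_j}(x_j)$ for large $j$.
\item[$(ii)$] If $s_j\to0^+$, then for large $j$ we have $\eta(x_j)+s_ja_j=\eta(x_j')$, where $x'_j\in Q$ and $x_j'\to x$.
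\end{itemize}
\end{lem}

\begin{proof}
If $Q$ lies above a Lipschitz graph near $x$, then the upward direction satisfies the criterion of Proposition~\ref{prop:RW}. This gives the first claim. Let $e\coloneqq\nabla\eta(x)^{-1}a\in H_Q(x)$. The criterion survives small changes of $(x,e)$, and $\nabla\eta_j(x_j)^{-1}a_j\to e$. So $(i)$ follows from \eqref{eq:transform}. For $(ii)$, apply the local inverse of $\eta$ to $\eta(x_j)+s_ja_j$. The result is $x_j'=x_j+s_je_j$ with $e_j\to e$. For large $j$ this point lies in the open set $x_j+s_jB_\delta(e)\subset\overline Q$, hence in $Q$.
\end{proof}

\section{Contact geometry and admissible directions}\label{sec:adm}

To treat the wall and self-contact together, we add to $\overline Q$ an isolated point $*$ that stands for the wall. We set $H_\eta(*)\coloneqq\{0\}$, and $\varphi(*)\coloneqq0$ for every test field $\varphi$.

\begin{definition}[Contact pairs and admissible directions]\label{def:contact}
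For $\eta\in\E_c$ let
\[
Z_\eta\coloneqq\{(x,y)\in\overline Q\times\overline Q:x\ne y,\ \eta(x)=\eta(y)\}\cup\{(x,*):x\in\overline Q,\ \eta(x)\in\partial\Omega\}.
\]
The \emph{contact set} $C_\eta$ is the set of first entries of these pairs. With $K_\eta(x,y)\coloneqq H_\eta(x)-H_\eta(y)$, we define
\[
T^0_\eta(\E)\coloneqq\{\varphi\in V_\Gamma:\ \varphi(x)-\varphi(y)\in K_\eta(x,y)\text{ for all }(x,y)\in Z_\eta\}.
\]
\end{definition}

\begin{definition}[Contact force]\label{def:force}
Let $\eta\colon[0,T]\to\E_c$ be weakly continuous. A finite $\RR^n$-valued Radon measure $\sigma=g\,|\sigma|$ on $[0,T]\times\partial Q$ is a \emph{contact force} for $\eta$ if it is supported in $\{(t,x):x\in C_{\eta(t)}\}$ and $-g(t,x)\in\overline N_{\eta(t)}(x)$ holds $|\sigma|$-almost everywhere. It satisfies the \emph{action-reaction principle} if $\int\phi(t,\eta(t,x))\cdot d\sigma(t,x)=0$ for all $\phi\in C_c([0,T]\times\Omega;\RR^n)$.
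\end{definition}

We use the inverse function theorem in the following form. Let $\eta_j\wto\eta$ in $V$, let $\det\nabla\eta(x)\ne0$, and let $B$ be a sufficiently small ball centered at $x$. Then
\begin{equation}\label{eq:IFT}
\eta_j\text{ is injective on }B\quad\text{and}\quad\eta(x)\in\eta_j(B)\qquad\text{for large }j,
\end{equation}
because $z\mapsto z-\nabla\eta(x)^{-1}(\eta_j(z)-\eta(x))$ is a contraction that maps $\overline B$ into $B$.

\begin{lem}\label{lem:Z}
\begin{itemize}
\item[$(i)$] A map $\eta\in\eta_0+V_\Gamma$ with $\det\nabla\eta>0$ on $\overline Q$ belongs to $\E$ if and only if it is injective on $Q$ and $\eta(Q)\subset\Omega$.
\item[$(ii)$] $\E_c$ is bounded and weakly sequentially compact in $V$, and $C_\eta\subset\partial Q$ for $\eta\in\E_c$.
\item[$(iii)$] Let $\eta_j\wto\eta$ in $\E_c$ and $(x_j,y_j)\in Z_{\eta_j}$. Along a subsequence, $(x_j,y_j)\to(x,y)\in Z_\eta$. If then $a_j\to a\in K_\eta(x,y)$, we have $a_j\in K_{\eta_j}(x_j,y_j)$ for large $j$.
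\end{itemize}
\end{lem}

\begin{proof}
$(i)$ By the area formula, the Ciarlet--Ne\v{c}as condition says that the points with more than one preimage in $Q$ form a null set. This set is open, since $\eta|_Q$ is an open map. So it is null only if it is empty.

$(ii)$ Boundedness follows from \eqref{E3}. Let $\E_c\ni\eta_j\wto\eta$. By \eqref{E4} and \eqref{E2}, $E(\eta)\le c$ and $\det\nabla\eta>0$ on $\overline Q$. By \eqref{eq:IFT}, for $x\in Q$ and large $j$, the map $\eta_j$ takes the value $\eta(x)$ at a point of $Q$ near $x$. Hence $\eta$ inherits both properties in $(i)$, and $\eta\in\E_c$. Next, if $x\in Q$, then $\eta(x)\notin\partial\Omega$. If we had $\eta(x)=\eta(y)$ with $y\in\overline Q\setminus\{x\}$, the open image of a small ball around $x$ would contain the images of points of $Q$ near $y$, contrary to $(i)$.

$(iii)$ The first claim follows from uniform convergence, since \eqref{eq:IFT} excludes $x=y$. For the second, write $a=a'-b$ with $a'\in H_\eta(x)$ and $b\in H_\eta(y)$, and apply Lemma~\ref{lem:H}$(i)$ to $a_j+b\to a'$ and to $b$.
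\end{proof}

\begin{lem}[Admissible directions]\label{lem:adm}
Let $\eta\in\E_c$ and $\varphi\in T^0_\eta(\E)$.
\begin{itemize}
\item[$(i)$] $\eta+s\varphi\in\E$ for all sufficiently small $s>0$.
\item[$(ii)$] If $\eta_j\wto\eta$ in $\E_c$ and $\varphi_j\in V_\Gamma$ converge uniformly to $\varphi$, then $\varphi_j\in T^0_{\eta_j}(\E)$ for large $j$.
\end{itemize}
\end{lem}

\begin{proof}
Part $(ii)$ follows from Lemma~\ref{lem:Z}$(iii)$ with $a_j=\varphi_j(x_j)-\varphi_j(y_j)$. For $(i)$, suppose that $\eta_j\coloneqq\eta+s_j\varphi\notin\E$ with $s_j\to0^+$. By Lemma~\ref{lem:Z}$(i)$, for large $j$ there is $x_j\in Q$ such that either $\eta_j(x_j)=\eta_j(y_j)$ for some $y_j\in Q\setminus\{x_j\}$, or $\eta_j(x_j)\notin\Omega$. In the second case put $y_j=*$. Along a subsequence $(x_j,y_j)\to(x,y)$, and $(x,y)\in Z_\eta$ by \eqref{eq:IFT}. Write $\varphi(x)-\varphi(y)=a-b$ with $a\in H_\eta(x)$ and $b\in H_\eta(y)$. Then $a_j\coloneqq\varphi(x_j)-\varphi(y_j)+b\to a$, so Lemma~\ref{lem:H}$(ii)$ gives
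\[
\eta(x_j)+s_ja_j=\eta(x_j'),\qquad Q\ni x_j'\to x .
\]
If $y=*$, the left side is $\eta_j(x_j)$, which therefore lies in $\Omega$, a contradiction. Otherwise the left side equals $\eta(y_j)+s_jb$. By the same lemma this is $\eta(y'_j)$ with $Q\ni y_j'\to y\neq x$, contradicting the injectivity of $\eta$ on $Q$.
\end{proof}

\begin{lem}[An interior field]\label{lem:xi}
For every weakly continuous $\eta\colon[0,T]\to\E_c$ there is $\xi\in C^\infty(\RR\times\RR^n;\RR^n)$ with $\xi(t)\in T^0_{\eta(t)}(\E)$ for all $t\in[0,T]$. In particular, $T_\eta^0(\E)\ne\emptyset$ for each $\eta\in\E_c$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:H}, the sets
\begin{equation}\label{eq:Ua}
U_a\coloneqq\{(t,x)\in[0,T]\times\partial Q:\ a\in H_{\eta(t)}(x)\},\qquad a\in\RR^n,
\end{equation}
form a relatively open cover of $[0,T]\times\partial Q$. A finite smooth partition of unity and convexity give a smooth $\xi_0$ with $\xi_0(t,x)\in H_{\eta(t)}(x)$ on this set. Let $\xi\coloneqq\chi\xi_0$, where $\chi\ge0$ is smooth with zero set $\Gamma$. By \eqref{eq:Gamma}, every contact pair $(x,y)$ contains a point of $\partial Q$ at which $\chi>0$. Thus $\xi(t,x)-\xi(t,y)$ lies in $H_{\eta(t)}(x)-\overline{H_{\eta(t)}(y)}$ or, with $y\ne*$, in $\overline{H_{\eta(t)}(x)}-H_{\eta(t)}(y)$. These are open subsets of the closure of the open convex set $K_{\eta(t)}(x,y)$, so they are contained in $K_{\eta(t)}(x,y)$.
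\end{proof}

\section{Time-discrete evolution}\label{sec:scheme}

\subsection{One time step}

The next lemma produces two velocities. The first, $v$, moves the solid. The second, $w$, carries the momentum.

\begin{lem}\label{lem:step}
Let $\eta\in\E$ have finite energy, let $\tau>0$ and $g\in L^2$, and put $\D(b)\coloneqq R(\eta,b)+\frac{\rho}{2\tau}\|b\|^2$. There are $v,w\in V_\Gamma$ and $\theta\in(0,\tau)$ such that $\eta^+\coloneqq\eta+\tau v$ and $\hat\eta\coloneqq\eta+\theta w$ belong to $\E$, and
\begin{gather}
E(\eta^+)+\tau\D(v)+\tau\D(w)\le E(\eta)+\tau\langle g,v\rangle,\label{eq:step1}\\
E(\hat\eta)\le E(\eta)+\frac1{2\rho}\|\tau g\|^2,\label{eq:step2}\\
DE(\hat\eta)\langle\varphi\rangle+D_2R(\eta,w)\langle\varphi\rangle+\frac\rho\tau\langle w,\varphi\rangle\ge\langle g,\varphi\rangle\qquad\text{for all }\varphi\in T^0_{\hat\eta}(\E).\label{eq:step3}
\end{gather}
\end{lem}

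\begin{proof}
For $0<\theta\le\tau$ consider
\[
J_\theta(d)\coloneqq E(\eta+d)+\frac1\theta\D(d)-\langle g,d\rangle,\qquad m(\theta)\coloneqq\inf_{\eta+d\in\E}J_\theta(d)\le J_\theta(0)=E(\eta).
\]
By \eqref{E1}, the competitors with $J_\theta(d)\le E(\eta)$ have $\eta+d$ in some $\E_c$. So a minimizer $d_\theta$ exists by Lemma~\ref{lem:Z}$(ii)$, \eqref{E4} and \eqref{R1}.

The function $m$ is nonincreasing. Hence it is differentiable almost everywhere, and $\int_0^\tau-m'\,d\theta\le E(\eta)-m(\tau)$. We can therefore fix a point of differentiability $\theta\in(0,\tau)$ with
\[
-\tau m'(\theta)\le E(\eta)-m(\tau).
\]
Put $v\coloneqq d_\tau/\tau$ and $w\coloneqq d_\theta/\theta$. The function $s\mapsto J_s(d_\theta)-m(s)$ is nonnegative and vanishes at $s=\theta$, so $-m'(\theta)=\theta^{-2}\D(d_\theta)=\D(w)$. Since $m(\tau)=E(\eta^+)+\tau\D(v)-\tau\langle g,v\rangle$, this proves \eqref{eq:step1}.

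From $m(\theta)\le E(\eta)$ we get $E(\hat\eta)\le E(\eta)+\theta\big(\langle g,w\rangle-\frac\rho{2\tau}\|w\|^2\big)$, and Young's inequality gives \eqref{eq:step2}. Finally, $d_\theta+s\varphi$ is a competitor for small $s>0$ by Lemma~\ref{lem:adm}$(i)$. Differentiating $J_\theta(d_\theta+s\varphi)$ at $s=0$ and using \eqref{eq:R} gives \eqref{eq:step3}.
\end{proof}

\subsection{The scheme and its estimates}

Let $\tau=T/N$, $f_k\coloneqq\fint_{(k-1)\tau}^{k\tau}f\,dt$ and $w_0\coloneqq\eta^*$. For $k=1,\dots,N$ apply Lemma~\ref{lem:step} with $\eta=\eta_{k-1}$ and $g=f_k+\frac\rho\tau w_{k-1}$. Denote the resulting $\eta^+,\hat\eta,v,w$ by $\eta_k,\hat\eta_k,v_k,w_k$. After completing a square, \eqref{eq:step1} becomes
\begin{multline}\label{eq:dEI}
E(\eta_k)+\frac\rho2\|w_k\|^2+\frac\rho2\|v_k-w_{k-1}\|^2+\tau R(\eta_{k-1},v_k)+\tau R(\eta_{k-1},w_k)\\
\le E(\eta_{k-1})+\frac\rho2\|w_{k-1}\|^2+\tau\langle f_k,v_k\rangle,
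\end{multline}
and \eqref{eq:step3} becomes
\begin{equation}\label{eq:dVI}
\rho\Big\langle\frac{w_k-w_{k-1}}\tau,\varphi\Big\rangle+DE(\hat\eta_k)\langle\varphi\rangle+D_2R(\eta_{k-1},w_k)\langle\varphi\rangle\ge\langle f_k,\varphi\rangle\qquad\text{for all }\varphi\in T^0_{\hat\eta_k}(\E).
\end{equation}

\begin{prop}\label{prop:est}
Let $Y\coloneqq W^{2,p}_0(Q;\RR^n)$. There are constants $c$ and $C$, independent of $\tau$, such that $\eta_k,\hat\eta_k\in\E_c$ and
\begin{gather}
\|v_k\|+\|w_k\|\le C,\qquad\|\eta_k-\eta_{k-1}\|+\|\hat\eta_k-\eta_{k-1}\|\le C\tau,\label{eq:est1}\\
\sum_{k=1}^N\|v_k-w_{k-1}\|^2+\sum_{k=1}^N\tau\|w_k\|^2_{W^{1,2}}\le C,\label{eq:est2}\\
\|w_k-w_l\|_{Y^*}\le C|k\tau-l\tau|^{1/2}.\label{eq:est3}
\end{gather}
\end{prop}

\begin{proof}
Let $M\coloneqq\max_k(\|w_{k-1}\|+\|v_k-w_{k-1}\|)$, so that $\|v_k\|\le M$. Summing \eqref{eq:dEI} and using \eqref{E1}, we see that $E(\eta_k)$, $\|w_k\|^2$, $\sum_k\|v_k-w_{k-1}\|^2$ and $\sum_k\tau R(\eta_{k-1},w_k)$ are all at most $C(1+M)$. In particular $M^2\le C(1+M)$, so $M\le C$. This gives \eqref{eq:est1} and, by \eqref{E2} and \eqref{R3}, also \eqref{eq:est2}. Moreover, \eqref{eq:step2} bounds $E(\hat\eta_k)$, and hence $\eta_k,\hat\eta_k\in\E_c$ for some $c$.

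Let $\varphi\in C^\infty_c(Q;\RR^n)$ and $\xi\in T^0_{\hat\eta_k}(\E)$. Contact occurs only on $\partial Q$, so $\pm\varphi+\delta\xi\in T^0_{\hat\eta_k}(\E)$ for all $\delta>0$. Thus \eqref{eq:dVI} is an equality for $\varphi$. By \eqref{E5} and \eqref{eq:R},
\[
\|w_k-w_{k-1}\|_{Y^*}\le C\tau\big(1+\|w_k\|_{W^{1,2}}+\|f_k\|\big).
\]
Summation, the Cauchy--Schwarz inequality and \eqref{eq:est2} yield \eqref{eq:est3}.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Let $\underline\eta_\tau,\overline\eta_\tau,\hat\eta_\tau,v_\tau,w_\tau,f_\tau$ be the step functions with values $\eta_{k-1},\eta_k,\hat\eta_k,v_k,w_k,f_k$ on $((k-1)\tau,k\tau]$. At $t=0$ we use $k=1$, and for $t<0$ we put $w_\tau(t)\coloneqq\eta^*$. Subsequences of $\tau\to0$ are not relabeled.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1 (compactness):} The embeddings $V\subset L^2\subset Y^*$ are compact. By Proposition~\ref{prop:est} and the Arzel\`a--Ascoli theorem, along a subsequence the piecewise affine interpolants of $(\eta_k)$ converge uniformly in $L^2$ to a Lipschitz curve $\eta$, and those of $(w_k)$ converge uniformly in $Y^*$ to a curve $u$. By \eqref{eq:est1} and \eqref{eq:est3}, the corresponding step functions have the same uniform limits. Using the bounds in $V$ and in $L^2$, we conclude that $\eta\colon[0,T]\to\E_c$ and $u\colon[0,T]\to L^2$ are weakly continuous, that $\eta(0)=\eta_0$ and $u(0)=\eta^*$, and that
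\begin{equation}\label{eq:conv}
\underline\eta_\tau(t_\tau),\ \overline\eta_\tau(t_\tau),\ \hat\eta_\tau(t_\tau)\wto\eta(t)\ \text{ in }V,\qquad w_\tau(t_\tau)\wto u(t)\ \text{ in }L^2
\end{equation}
whenever $t_\tau\to t$ in $[0,T]$. In particular, $\hat\eta_\tau(t)\to\eta(t)$ in $C^1(\overline Q)$ uniformly in $t$.\footnote{Being weakly continuous into a separable space, $\eta$ is strongly measurable. Together with \eqref{E5} and \eqref{R4}, this gives the measurability of all integrands below.}

By \eqref{eq:est2}, $\int_0^T\|v_\tau(t)-w_\tau(t-\tau)\|^2dt\le C\tau$. So, along a further subsequence,
\begin{equation}\label{eq:convv}
v_\tau(t)\wto u(t)\quad\text{in }L^2\text{ for a.e. }t .
\end{equation}
With $\bar t\coloneqq\tau\lceil t/\tau\rceil$ we have $\overline\eta_\tau(t)=\eta_0+\int_0^{\bar t}v_\tau\,ds$ for $t>0$. Hence $u=\partial_t\eta$. Fatou's lemma and \eqref{eq:est2} give $u\in L^2((0,T);W^{1,2})$, so $\eta$ has the regularity required in Definition~\ref{def:sol}.

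\step{Step 2 (energy inequality)} Summing \eqref{eq:dEI} gives, for $t>0$,
\[
E(\overline\eta_\tau(t))+\frac\rho2\|w_\tau(t)\|^2+\int_0^tR(\underline\eta_\tau,v_\tau)+R(\underline\eta_\tau,w_\tau)\,ds\le E(\eta_0)+\frac\rho2\|\eta^*\|^2+\int_0^{\bar t}\langle f,v_\tau\rangle\,ds .
\]
The right side converges by \eqref{eq:convv} and dominated convergence. The first two terms on the left are lower semicontinuous under \eqref{eq:conv}. Let $b_\tau$ be $v_\tau$ or $w_\tau$. By Fatou's lemma, \eqref{eq:EI} follows once we know that $\liminf R(\underline\eta_\tau,b_\tau)\ge R(\eta,u)$ at almost every time.

Fix a time at which \eqref{eq:convv} holds, and a subsequence along which $R(\underline\eta_\tau,b_\tau)$ is bounded. Then $b_\tau\wto u$ in $W^{1,2}$ by \eqref{R3}. Convexity, \eqref{eq:R} and \eqref{R4} give
\[
R(\underline\eta_\tau,b_\tau)\ge D_2R(\underline\eta_\tau,b_\tau)\langle u\rangle-R(\underline\eta_\tau,u)=D_2R(\underline\eta_\tau,b_\tau)\langle u\rangle-\tfrac12D_2R(\underline\eta_\tau,u)\langle u\rangle\to R(\eta,u).
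\]

\step{Step 3 (inertial and viscous terms)} We allow test functions that do not vanish at $t=T$. Let $X\coloneqq C([0,T];V_\Gamma)\cap W^{1,\infty}((0,T);L^2)$ and
\begin{align*}
\Lambda_\tau(\varphi)&\coloneqq\int_0^T\rho\Big\langle\frac{w_\tau(t)-w_\tau(t-\tau)}\tau,\varphi\Big\rangle+D_2R(\underline\eta_\tau,w_\tau)\langle\varphi\rangle-\langle f_\tau,\varphi\rangle\,dt,\\
\Lambda(\varphi)&\coloneqq\rho\langle u(T),\varphi(T)\rangle-\rho\langle\eta^*,\varphi(0)\rangle+\int_0^T-\rho\langle u,\partial_t\varphi\rangle+D_2R(\eta,u)\langle\varphi\rangle-\langle f,\varphi\rangle\,dt .
\end{align*}
We claim that $\Lambda_\tau(\varphi_\tau)\to\Lambda(\varphi)$ whenever $\varphi\in X$ and the bounded measurable maps $\varphi_\tau\colon[0,T]\to V_\Gamma$ satisfy
\begin{equation}\label{eq:tests}
\sup_t\|\varphi_\tau(t)-\varphi(t)\|_{C^1(\overline Q)}\to0,\qquad\|\varphi_\tau(t+\tau)-\varphi_\tau(t)\|\le C\tau .
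\end{equation}

By \eqref{eq:R} and \eqref{eq:est2}, the functions
\[
F_\tau\coloneqq\|w_\tau-u\|+\big|\big(D_2R(\underline\eta_\tau,w_\tau)-D_2R(\eta,u)\big)\langle\varphi\rangle\big|
\]
are bounded in $L^2((0,T))$. For $M>0$ let $S_\tau\coloneqq\{t:\|w_\tau(t)\|_{W^{1,2}}\le M\}$. If $t\in S_\tau$ along a subsequence, then along it $w_\tau(t)\wto u(t)$ in $W^{1,2}$, and so $F_\tau(t)\to0$ by Rellich's theorem and \eqref{R4}. Thus $\int_{S_\tau}F_\tau\,dt\to0$ by dominated convergence. The complement of $S_\tau$ has measure at most $C/M^2$, so it contributes at most $C/M$ to $\int_0^TF_\tau\,dt$. Hence $F_\tau\to0$ in $L^1((0,T))$.

This settles the viscous term, since replacing $\varphi$ by $\varphi_\tau$ changes it by $o(1)$. The load term converges because $f_\tau\to f$ in $L^2((0,T);L^2)$. The inertial term equals $\rho$ times
\[
\fint_{T-\tau}^T\langle w_\tau(T),\varphi_\tau\rangle\,dt-\fint_0^\tau\langle\eta^*,\varphi_\tau\rangle\,dt-\int_0^{T-\tau}\Big\langle w_\tau(t),\frac{\varphi_\tau(t+\tau)-\varphi_\tau(t)}\tau\Big\rangle\,dt .
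\]
The first two integrals converge by \eqref{eq:conv}. By \eqref{eq:tests}, the difference quotients, extended by zero, are bounded in $L^\infty((0,T);L^2)$ and converge to $\partial_t\varphi$ as distributions, hence weakly$^*$. We have just shown that $w_\tau\to u$ in $L^1((0,T);L^2)$, so the claim follows.

\step{Step 4 (variational inequality)} Suppose in addition that $\varphi(t)\in T^0_{\eta(t)}(\E)$ for all $t$. For small $\tau$ we then have $\varphi_\tau(t)\in T^0_{\hat\eta_\tau(t)}(\E)$ for all $t$. Otherwise a convergent sequence of exceptional times would contradict \eqref{eq:conv} and Lemma~\ref{lem:adm}$(ii)$. Integrating \eqref{eq:dVI} in time and using Step 3, we obtain
\begin{equation}\label{eq:liminf}
\liminf_{\tau\to0}\int_0^TDE(\hat\eta_\tau)\langle\varphi_\tau\rangle\,dt+\Lambda(\varphi)\ge0 .
\end{equation}

Let $\xi$ be the field of Lemma~\ref{lem:xi} for the curve $\eta$. Fix $\psi\in\Psi$ and put $r_\tau\coloneqq\psi(\hat\eta_\tau-\eta)$. For $\delta>0$, the functions $\varphi=\delta\xi$ and $\varphi_\tau=\delta\xi-r_\tau$ satisfy \eqref{eq:tests}, by Step 1 and \eqref{eq:est1}. As $DE$ is bounded on $\E_c$, \eqref{eq:liminf} gives $\limsup\int_0^TDE(\hat\eta_\tau)\langle r_\tau\rangle\,dt\le C\delta$ with $C$ independent of $\delta$. Also $\int_0^TDE(\eta)\langle r_\tau\rangle\,dt\to0$, because $r_\tau(t)\wto0$ boundedly in $V$. Hence the uniformly bounded functions
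\[
G^\psi_\tau\coloneqq\big(DE(\hat\eta_\tau)-DE(\eta)\big)\langle\psi(\hat\eta_\tau-\eta)\rangle\qquad\text{satisfy}\qquad\limsup_{\tau\to0}\int_0^TG^\psi_\tau\,dt\le0 .
\]
Their negative parts tend to zero pointwise by \eqref{E6}. Therefore $G_\tau^\psi\to0$ in $L^1((0,T))$.

Take a countable subset of $\Psi$ that is dense for the $W^{2,p}$ norm. Along a diagonal subsequence, and for $t$ outside a single null set, $G^\psi_\tau(t)\to0$ for all $\psi$ in this subset. Since $W^{2,p}$ is an algebra, $|G^\psi_\tau-G^{\psi'}_\tau|\le C\|\psi-\psi'\|_{W^{2,p}}$, so the same holds for all $\psi\in\Psi$. By \eqref{E6} and \eqref{E5}, for almost every $t$ the functionals $DE(\hat\eta_\tau(t))$ converge to $DE(\eta(t))$ pointwise on $V_\Gamma$. Now \eqref{eq:liminf} with $\varphi_\tau=\varphi$ and dominated convergence give
\begin{equation}\label{eq:VI}
\overline L(\varphi)\coloneqq\int_0^TDE(\eta)\langle\varphi\rangle\,dt+\Lambda(\varphi)\ge0\qquad\text{for all }\varphi\in X\text{ with }\varphi(t)\in T^0_{\eta(t)}(\E)\text{ for all }t .
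\end{equation}
The test functions of Definition~\ref{def:sol} belong to $X$, and $\overline L=L$ on them. So $\eta$ is a weak solution.

\step{Step 5 (existence of the contact force)} Let
\[
Z\coloneqq\{(t,x,y):t\in[0,T],\ (x,y)\in Z_{\eta(t)}\}.
\]
For $z=(t,x,y)\in Z$ write $K_z\coloneqq K_{\eta(t)}(x,y)$, and for $\varphi\in C([0,T]\times\partial Q;\RR^n)$ put $A\varphi(z)\coloneqq\varphi(t,x)-\varphi(t,y)$. By Lemma~\ref{lem:Z}$(iii)$, the set $Z$ is compact and the convex cone
\[
\K\coloneqq\{h\in C(Z;\RR^n):\ h(z)\in K_z\text{ for all }z\in Z\}
\]
is open. It contains $A\xi$. Inequality \eqref{eq:VI} says that $\overline L(\varphi)\ge0$ whenever $\varphi\in X$ and $A\varphi\in\K$. Consequently, the nonempty open convex set
\[
\{(h-A\varphi,\ \overline L(\varphi)+s):\ h\in\K,\ \varphi\in X,\ s>0\}\subset C(Z;\RR^n)\times\RR
\]
does not contain the origin. By the Hahn--Banach and Riesz theorems, there are a finite $\RR^n$-valued measure $\mu$ on $Z$ and $\lambda\in\RR$ such that
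\[
\int_Z(h-A\varphi)\cdot d\mu+\lambda\big(\overline L(\varphi)+s\big)>0\qquad\text{for all }h\in\K,\ \varphi\in X,\ s>0 .
\]
The choice $h=A\xi$, $\varphi=\xi$ shows that $\lambda>0$, and we normalize $\lambda=1$. Since $X$ is a linear space, the terms containing $\varphi$ must cancel. Letting $s\to0$, we find $\int_Zh\cdot d\mu\ge0$ on $\K$. If $h$ is continuous and $h(z)\in\overline{K_z}$ for all $z$, then $h+\delta A\xi\in\K$ for all $\delta>0$. Altogether,
\begin{equation}\label{eq:mu}
\overline L(\varphi)=\int_ZA\varphi\cdot d\mu\quad\text{for }\varphi\in X,\qquad\int_Zh\cdot d\mu\ge0\quad\text{if }h(z)\in\overline{K_z}\text{ for all }z .
\end{equation}

Define the measure $\sigma$ on $[0,T]\times\partial Q$ by $\int\varphi\cdot d\sigma\coloneqq\int_ZA\varphi\cdot d\mu$. Then the equation in Definition~\ref{def:sol} holds. The set $\{(t,x):x\in C_{\eta(t)}\}$ is compact, and $A\varphi=0$ if $\varphi$ vanishes on it, so it contains the support of $\sigma$. If $\varphi(t,x)=\phi(t,\eta(t,x))$ with $\phi\in C_c([0,T]\times\Omega;\RR^n)$, then again $A\varphi=0$. This is the action-reaction principle.

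To find the direction of $\sigma=g\,|\sigma|$, let $a\in\mathbb Q^n$ and $0\le\gamma\in C_c(U_a)$, with $U_a$ as in \eqref{eq:Ua}. Then $A(\gamma a)(z)\in\overline{K_z}$ for all $z$, so $\int\gamma\,a\cdot g\,d|\sigma|\ge0$ by \eqref{eq:mu}. Thus $a\cdot g\ge0$ holds $|\sigma|$-almost everywhere on $U_a$. Outside a single $|\sigma|$-null set we therefore have $a\cdot g(t,x)\ge0$ for all rational $a\in H_{\eta(t)}(x)$. These vectors are dense in $\widehat T_{\eta(t)}(x)$, and so $-g(t,x)\in\overline N_{\eta(t)}(x)$.

\step{Step 6 (no concentrations in time)} As $\K$ is open, there is $\kappa>0$ such that $A\xi-h\in\K$ whenever $\sup|h|\le\kappa$. Fix $t_0\in[0,T]$ and let $\gamma_\delta(t)\coloneqq(1-|t-t_0|/\delta)^+$. Apply the inequality in \eqref{eq:mu} to $\gamma_\delta(A\xi-h)$ and take the supremum over $h$. For every smooth $\omega\colon\overline Q\to[0,1]$ with $\omega=1$ on $\partial Q$, this gives
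\[
\kappa\,|\mu|(Z\cap\{t=t_0\})\le\kappa\int_Z\gamma_\delta\,d|\mu|\le\int_Z\gamma_\delta A\xi\cdot d\mu=\overline L(\gamma_\delta\,\omega\,\xi).
\]
Since $u$ is bounded in $L^2$ and $\int|\gamma'_\delta|\,dt\le2$, we have
\[
\overline L(\gamma_\delta\,\omega\,\xi)\le C\|\omega\|_{L^2}+C_\omega\int_0^T\gamma_\delta\big(1+\|u\|_{W^{1,2}}+\|f\|\big)\,dt ,
\]
where $C$ depends on neither $\omega$ nor $\delta$, and $C_\omega$ does not depend on $\delta$. Let first $\delta\to0$ and then $\|\omega\|_{L^2}\to0$, which is possible because $\partial Q$ is a null set. We conclude that $|\sigma|(\{t_0\}\times\partial Q)\le2|\mu|(Z\cap\{t=t_0\})=0$.
\end{proof}

\end{document}
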